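# Forcing isomorphism with finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laskowski and Shelah proved that a small superstable theory with a type of infinite multiplicity has, after a ccc forcing, two non-isomorphic models that a further ccc forcing makes isomorphic. We give a short proof that uses only basic forking calculus and applies more generally to stable theories. In a separate section we show that the first forcing cannot be omitted, answering a question from their paper.

## 1. Introduction

A complete theory $T$ is *small* if it has only countably many complete types over $\emptyset$ in finitely many variables. The same then holds over every finite set, and we may assume that the language is countable. Two structures are *potentially isomorphic* if some ccc forcing makes them isomorphic. In a stable theory, the *multiplicity* of a type is the number of its global nonforking extensions.

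### Previous results

Baldwin, Laskowski and Shelah [1] showed that every countable unclassifiable theory has non-isomorphic, potentially isomorphic models, and that some classifiable theories do too. Laskowski and Shelah then proved the following.

**Theorem** ([4, Theorem 4.1]). *If $T$ is small and superstable and has a type of infinite multiplicity, then some ccc forcing forces that $T$ has two non-isomorphic, potentially isomorphic models.*

Theirs is the only proof I know of; see [6] for a recent account of the subject. It first uses [1] to reduce to theories with NDOP and NOTOP, so that Shelah's structure theory supplies prime minimal models over independent trees. It builds the trees from "positive measure constructions". These require Haar measures on spaces of strong types, a Fubini lemma, and a theorem on rearranging constructions. Laskowski and Shelah leave open whether the models always exist in the ground universe.

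### Results of this paper

**Theorem A.** *Let $T$ be small and stable, and suppose that some type over a finite set has infinite multiplicity. Then some ccc forcing $Q$ forces that $T$ has two potentially isomorphic models, neither of which embeds elementarily in the other.*

This contains the Laskowski–Shelah theorem. Indeed, in a superstable theory every type is a nonforking extension of its restriction to some finite set, and that restriction has at least the same multiplicity. As in [4], one can add the unsuperstable case from [1] to obtain the conclusion of their theorem for every small theory that is not $\omega$-stable.

The main contribution is the proof, in Sections 2–5. We keep the outline of [4]: force two structures with finite types in $\omega_1$ countable blocks of variables, and then force a block-preserving isomorphism. The simplification comes from a different poset. Its blocks are arranged as successive levels, **every** finite type is a condition, and independence appears only in the ordering. This has two consequences.

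* Existential witnesses can always be put on a higher level, so the generic structure is already a model. We need neither [1], nor NDOP and NOTOP, nor prime models.
* Conditions need no construction sequences, so there is nothing to rearrange. One short amalgamation lemma drives the whole proof.

In place of measure we use isolated points of countable compact spaces of types. The resulting relation is Newelski's m-independence [5], and we prove everything we need about it. The possibility of replacing measure by category is already noted in [4, §2].

Section 6, which is independent of the proof of Theorem A, settles the question about the ground universe.

**Theorem B.** *There is a small superstable theory with a type of infinite multiplicity such that, under $\mathrm{MA}_{\aleph_1}$, any two potentially isomorphic models of it are isomorphic.*

Throughout, smaller forcing conditions are stronger.

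## 2. Isolated nonforking extensions

Fix $T$ as in Theorem A and a monster model $\mathfrak C$. All tuples and parameter sets in Sections 2–5 are finite, and juxtaposition denotes union. Write $a\downarrow_C B$ for forking independence. Let $X(a/C)$ be the space of global nonforking extensions of $\operatorname{tp}(a/C)$.

We use symmetry, monotonicity and transitivity of nonforking, together with existence and conjugacy of nonforking extensions [7, Chapter 8]:

**(F)** The space $X(a/C)$ is nonempty and compact, and $\operatorname{Aut}(\mathfrak C/C)$ acts transitively on it.

**Definition.** Write $a\downarrow^m_C B$ if $\operatorname{tp}(a/BC)$ is an isolated point of the space of nonforking extensions of $\operatorname{tp}(a/C)$ to $BC$.

If $a\downarrow_C B$, then $X(a/BC)$ consists of the members of $X(a/C)$ that contain $\operatorname{tp}(a/BC)$. So, by compactness,
$$a\downarrow^m_C B\iff a\downarrow_C B\ \text{ and }\ X(a/BC)\text{ is open in }X(a/C).$$
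The relation is invariant under automorphisms, depends only on the sets $aC$, $BC$ and $C$, and holds when $B\subseteq C$.

**Lemma 1.**

(a) *$a\downarrow^m_C b$ if and only if $b\downarrow^m_C a$.*

(b) *For $C\subseteq B\subseteq D$, we have $a\downarrow^m_C D$ if and only if $a\downarrow^m_C B$ and $a\downarrow^m_B D$.*

(c) *If a formula $\varphi(x)$ over $BC$ belongs to some member of $X(a/C)$, then some $a'\equiv_C a$ satisfies $\varphi$ and $a'\downarrow^m_C B$.*

(d) *If $X(a/C)$ is infinite and $a\downarrow^m_C B$, then $X(a/BC)$ is infinite.*

*Proof.* (a) By homogeneity of $\mathfrak C$, the relation $a\downarrow^m_C b$ says that $a\downarrow_C b$ and that some $\theta(x,y)\in\operatorname{tp}(ab/C)$ has the following property: whenever $a'\equiv_C a$, $b'\equiv_C b$, $a'\downarrow_C b'$ and $\models\theta(a',b')$, we have $a'b'\equiv_C ab$. This is symmetric.

(b) Either side implies $a\downarrow_C D$, so we may assume
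$$X(a/D)\subseteq X(a/B)\subseteq X(a/C).$$
If each space is open in the next, then the first is open in the third. Conversely, suppose the first is open in the third. Then it is open in the second. By (F), the second is the union of the $\operatorname{Aut}(\mathfrak C/B)$-translates of the first, so it too is open in the third.

(c) The nonforking extensions of $\operatorname{tp}(a/C)$ to $BC$ that contain $\varphi$ form a nonempty compact Hausdorff space. It is countable by smallness, so it has an isolated point. Let $a'$ realize that point.

(d) The space $X(a/C)$ is infinite, compact and homogeneous, so it has no isolated points. Hence its nonempty open subset $X(a/BC)$ is infinite. ∎

By (a) and (b), the relation $\downarrow^m$ is preserved when either side is shrunk. We use this and symmetry without further comment.

## 3. The forcing

Take variables $x_{\alpha,n}$ for $\alpha<\omega_1$ and $n<\omega$, and call $\alpha$ the *level* of $x_{\alpha,n}$. Let $P$ be the set of all complete types $p$ over $\emptyset$ in a finite set $\operatorname{var}(p)$ of these variables.

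Write $p|\alpha$ for the restriction of $p$ to its variables of level $<\alpha$. If $A$ realizes $p$, write $A_\alpha$ for the corresponding subtuple. Let $P_\alpha=\{p\in P:p=p|\alpha\}$. By smallness, each $P_\alpha$ is countable.

Suppose $q\supseteq p$. Let $B$ realize $q$, and let $A$ be its subtuple indexed by $\operatorname{var}(p)$. Define
$$q\le p\iff B_\alpha\downarrow^m_{A_\alpha}A\quad\text{for every }\alpha<\omega_1.$$

**Lemma 2.**

(a) *The relation $\le$ is a partial order. Its largest element is the type in no variables.*

(b) *For all $q$ and $\delta$ we have $q\le q|\delta$. If $q\le p\in P_\delta$, then $q|\delta\le p$.*

(c) *Suppose $q,r\le p$ and $\operatorname{var}(q)\cap\operatorname{var}(r)=\operatorname{var}(p)$. Then $q$ and $r$ are compatible. More precisely, if $B\models q$ and $C\models r$ share the subtuple $A\models p$, and $B\downarrow^m_A C$, then $\operatorname{tp}(BC)\le q,r$.*

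*Proof.* (a) Only transitivity needs an argument. Let $C\supseteq B\supseteq A$ realize $r\le q\le p$. Then $A\downarrow^m_{A_\alpha}B_\alpha$ and $A\downarrow^m_{B_\alpha}C_\alpha$. By Lemma 1(b), $A\downarrow^m_{A_\alpha}C_\alpha$.

(b) In $B_\alpha\downarrow^m_{B_{\min(\alpha,\delta)}}B_\delta$, one side equals the base. This gives the first assertion. The second follows by shrinking the left side in the definition of $q\le p$.

(c) Such realizations exist by Lemma 1(c). For each $\alpha$ we have $C_\alpha\downarrow^m_{A_\alpha}A$ and $C_\alpha\downarrow^m_A B$. Lemma 1(b) gives first $C_\alpha\downarrow^m_{A_\alpha}B$ and then $C_\alpha\downarrow^m_{B_\alpha}B$. Thus $\operatorname{tp}(BC)\le q$, and symmetrically $\operatorname{tp}(BC)\le r$. ∎

By (b), we may strengthen a condition by adding any tuple at all, provided we assign it to variables above all levels already used. In particular, we may add a witness to any existential formula in the condition.

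Let $G$ be $P$-generic. Then $\bigcup G$ is a complete type in the variables occurring in $G$. By density, each existential formula in it has a witness among those variables. By the Tarski–Vaught test, a realization of $\bigcup G$ enumerates a model of $T$, possibly with repetitions. Call this model $M_G$, and use the variables as names for its elements.

Put $Q=P\times P$. A $Q$-generic filter $G_1\times G_2$ gives two models $M_{G_1}$ and $M_{G_2}$.

## 4. Neither model embeds in the other

By symmetry, it suffices to refute the assumption that some $(p_0,q_0)\in Q$ forces that $\dot f:M_{G_1}\to M_{G_2}$ is an elementary embedding.

Say that $(p,q)$ *decides* $\dot f(y)$, for a tuple $y$ of variables of $p$, if it forces $\dot f(y)=v$ for some tuple $v$ of variables of $q$. Since each $P_\alpha$ is countable, closing off gives a limit ordinal $\delta<\omega_1$ such that $p_0,q_0\in P_\delta$ and:

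$(*)$ If $(p,q)\le(p_0,q_0)$ lies in $P_\delta^2$ and $y$ is a tuple of variables of $p$, then some extension of $(p,q)$ in $P_\delta^2$ decides $\dot f(y)$.

**Step 1: decide the image of a tuple of infinite multiplicity.** Fix $a,e$ with $X(a/e)$ infinite. Extend a realization of $p_0$ to a tuple $A$ by putting $e$ on a higher level that is still below $\delta$. By Lemma 1(c), we may assume $a\downarrow^m_e A$. Then $X(a/A)$ is infinite by Lemma 1(d).

Assign $a$ to a tuple $z$ of variables of level $\delta$, so that $\operatorname{tp}(Aa)\le p_0$. Choose $(p_1,q_1)\le(\operatorname{tp}(Aa),q_0)$ deciding $\dot f(z)$, say as $w$. Let $B\supseteq Aa$ realize $p_1$. The definition of the order gives $a\downarrow^m_A B_\delta$, so $X(a/B_\delta)$ is still infinite.

Choose a formula $\varphi(z,c)$ on which two members of $X(a/B_\delta)$ disagree, with all parameters displayed. By (F), the restriction map $X(B/B_\delta)\to X(a/B_\delta)$ is onto. Therefore
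$$\text{each of }\varphi(z,c)\text{ and }\neg\varphi(z,c)\text{ belongs to a member of }X(B/B_\delta).\tag{1}$$

**Step 2: decide the image of $c$, working below $\delta$.** Assign $c$ to variables $y$ on a level below $\delta$ and above the levels of $B_\delta$. By Lemma 2(b), the condition $(\operatorname{tp}(B_\delta c),\,q_1|\delta)$ extends $(p_0,q_0)$. By $(*)$, it has an extension $(p_2,q_2)\in P_\delta^2$ deciding $\dot f(y)$, say as $v$. Let $C\supseteq B_\delta c$ realize $p_2$.

**Step 3: make the two sides disagree.** Apply Lemma 2(c) over $q_1|\delta$ to get $q_3\le q_1,q_2$. Since $q_3$ is a complete type, after possibly negating $\varphi$ we have $\neg\varphi(w,v)\in q_3$.

By (1) and Lemma 1(c), there is $B'\equiv_{B_\delta}B$ satisfying $\varphi(z,c)$ with $B'\downarrow^m_{B_\delta}C$. By Lemma 2(c), the type $p_3=\operatorname{tp}(B'C)$ is below both $p_1$ and $p_2$, and it contains $\varphi(z,y)$.

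Thus $(p_3,q_3)$ forces both $M_{G_1}\models\varphi(z,y)$ and $M_{G_2}\models\neg\varphi(\dot f(z),\dot f(y))$. This is a contradiction. ∎

## 5. The models are potentially isomorphic

A *renaming* is a level-preserving injection from a finite set of variables into the set of all variables. Renamings act on conditions and preserve the order. Since each level is infinite, a renaming extends to any larger finite domain, with the new values avoiding any prescribed finite set.

Let $R$ be the set of pairs $(p,h)$, where $p\in P$ and $h$ is a renaming with domain $\operatorname{var}(p)$. Put $(p',h')\le(p,h)$ if $p'\le p$ and $h'\supseteq h$. The map
$$\pi:R\to Q,\qquad \pi(p,h)=(p,hp),$$
preserves the order and the largest element.

**Lemma 3.**

(a) *$R$ is ccc.*

(b) *$\pi$ is a projection: if $s\le\pi(r)$, then $\pi(r')\le s$ for some $r'\le r$.*

*Proof.* (a) Given uncountably many conditions, apply the $\Delta$-system lemma to their sets of levels. Fix $\delta<\omega_1$ above the root. There are only countably many possibilities for the restriction of a pair $(p,h)$ to levels below $\delta$. So two of the conditions, $(p,h)$ and $(p',h')$, agree below $\delta$ and share no level $\ge\delta$.

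By Lemma 2(b) and (c), there is $p''\le p,p'$. The union $h\cup h'$ is a renaming. Extending it to $\operatorname{var}(p'')$ gives a common extension in $R$.

(b) Let $r=(p,h)$ and $s=(p',q')\le(p,hp)$. Extend $h^{-1}$ to a renaming $k$ on $\operatorname{var}(q')$ whose new values avoid $\operatorname{var}(p')$. Then $p'$ and $kq'$ are both below $p$ and share only the variables of $p$. By Lemma 2(c), there is $p''\le p',kq'$. Extend $k^{-1}$ to a renaming $h'$ on $\operatorname{var}(p'')$. Then $(p'',h')\le r$ and $\pi(p'',h')\le(p',q')$. ∎

The rest is the standard quotient argument. By (b), an uncountable antichain in $Q$ would lift to one in $R$, so **$Q$ is ccc**. Let $G=G_1\times G_2$ be any $Q$-generic filter. In $V[G]$, let $S=\pi^{-1}(G)$, ordered as in $R$.

**$S$ is ccc in $V[G]$.** Suppose $s\in Q$ forces that $\dot r_\xi$, for $\xi<\omega_1$, are pairwise incompatible members of $S$. Choose $r_\xi\in R$ and $s_\xi\le s,\pi(r_\xi)$ such that $s_\xi$ forces $\dot r_\xi=r_\xi$. By (b), choose $r'_\xi\le r_\xi$ with $\pi(r'_\xi)\le s_\xi$. By (a), some $r$ lies below both $r'_\xi$ and $r'_\eta$, where $\xi\ne\eta$. Then $\pi(r)\le s$ forces that $r$ is a common extension of $\dot r_\xi$ and $\dot r_\eta$ in $S$, a contradiction.

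**$S$ forces $M_{G_1}\cong M_{G_2}$.** Given $r\in S$ and $s\in G$, take $t\in G$ below $\pi(r)$ and $s$. By (b), the set $\{\pi(r'):r'\le r,\ \pi(r')\le t\}$ is dense below $t$, so it meets $G$. Hence, for each $s\in G$, the set $\{r\in S:\pi(r)\le s\}$ is dense in $S$.

It follows that if $H$ is $S$-generic over $V[G]$, then
$$\bigcup G_1=\bigcup_{(p,h)\in H}p\qquad\text{and}\qquad\bigcup G_2=\bigcup_{(p,h)\in H}hp.$$
The union of the renamings in $H$ therefore carries $\bigcup G_1$ onto $\bigcup G_2$, and so induces an isomorphism $M_{G_1}\to M_{G_2}$.

Together with Section 4, this proves Theorem A. ∎

## 6. The first forcing cannot be omitted

We now prove Theorem B. The argument plays an identity theorem for analytic functions against a countable family of such functions, a device familiar from Erdős's solution of Wetzel's problem [3].

### A compact group

Let $Z$ be the ring of $2$-adic integers. For $F\in Z[[t]]$, define
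$$g_F(y)=y+F(2y)\qquad(y\in Z).$$
Since $|F(2y)-F(2y')|_2\le\frac12|y-y'|_2$, the map $g_F$ is an isometry of the compact space $Z$, and hence is onto. Moreover, $g_F\circ g_H=g_J$, where $J(t)=H(t)+F(t+2H(t))\in Z[[t]]$.

The map $F\mapsto g_F$ is continuous on the compact space $Z[[t]]\cong Z^\omega$. Its image $K$ is therefore a closed submonoid of the compact isometry group of $Z$, and so is a compact group. It contains all translations, and it has three further properties.

**(K1)** *$K$ has countably many orbits on each $Z^n$.*

It suffices to show that tuples of distinct points $y_1,\dots,y_n$ have open orbits. If each $y'_i$ is close enough to $y_i$, the Lagrange polynomial with $F(2y_i)=y'_i-y_i$ has coefficients in $Z$. Then $g_F(y_i)=y'_i$ for all $i$.

**(K2)** *Two members of $K$ that agree on an infinite set are equal.*

Their difference is a power series in $y$ whose coefficients tend to $0$. By Strassman's theorem [2, Chapter 4], a nonzero series of this kind has only finitely many zeros in $Z$.

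**(K3)** *Suppose that corresponding finite subtuples of $(y_i)_{i\in I}$ and $(y'_i)_{i\in I}$ lie in the same $K$-invariant clopen sets. Then some $g\in K$ has $g(y_i)=y'_i$ for all $i$.*

The tuples congruent modulo $2^k$ to a member of a given orbit form an invariant clopen set. So any finitely many of the congruences $g(y_i)\equiv y'_i\pmod{2^k}$ can be solved in $K$. Now use compactness of $K$.

### The theory

Take one relation symbol for each $K$-invariant clopen subset of each $Z^n$. This language is countable. Any map $\rho:M\to Z$ makes the set $M$ a structure, by pulling back the relations. Call $\rho$ a *coordinate map* for that structure. Let $T^*$ be the complete theory of the structure given by the projection $Z\times\omega\to Z$.

Every model of $T^*$ has a coordinate map: embed it in an ultrapower of $Z\times\omega$ and take ultralimits of first coordinates. Congruence modulo $2^k$ is one of the relations, and $T^*$ says that it has $2^k$ classes, all infinite. Hence coordinate maps have dense image, and in an $\aleph_1$-saturated model every fibre is infinite. By (K3), the finite partial isomorphisms between two $\aleph_1$-saturated models form a back-and-forth system. So $T^*$ eliminates quantifiers.

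By (K1), $T^*$ is small. The type of a new element over a model $M$ is determined by its coordinate in a fixed sufficiently saturated extension. Thus $|S_1(M)|\le|M|+2^{\aleph_0}$, and $T^*$ is superstable. There is a unique $1$-type over $\emptyset$. For every $k$, a $\emptyset$-definable equivalence relation splits it into $2^k$ classes, so it has infinite multiplicity.

Let $M,N\models T^*$ have coordinate maps $\rho,\sigma$. By (K3), every partial isomorphism $f$ from $M$ to $N$ is *induced* by some $g\in K$, meaning that $\sigma f=g\rho$ on $\operatorname{dom}f$. Consequently,
$$M\cong N\iff\text{some }g\in K\text{ satisfies }|\rho^{-1}(y)|=|\sigma^{-1}(g(y))|\text{ for all }y\in Z.\tag{2}$$
These facts also hold in forcing extensions, with $Z$ and $K$ reinterpreted. The language does not change, because the action of $K$ modulo each $2^k$ does not change.

### Proof of Theorem B

Assume $\mathrm{MA}_{\aleph_1}$. We use its standard consequence that any set of at most $\aleph_1$ conditions in a ccc poset is a countable union of centered sets (see [8]). Here *centered* means that any finitely many members have a common extension.

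Suppose a ccc poset forces that $\dot f:M\to N$ is an isomorphism. Let $f$ be its value in a generic extension, and let $g$ induce $f$ there. We show that the right side of (2) holds in $V$.

**Case 1: $\rho(M)$ is uncountable.** In $V$, choose $a_\xi\in M$, for $\xi<\omega_1$, with distinct coordinates. For each $\xi$, take a maximal antichain of conditions deciding $\dot f(a_\xi)$. The union of these antichains has size at most $\aleph_1$, so it is a union of centered sets $W_n$, $n<\omega$. Put
$$f_n=\{(a_\xi,b):\text{some member of }W_n\text{ forces }\dot f(a_\xi)=b\}.$$
Since $W_n$ is centered, $f_n$ is a partial isomorphism. It lies in $V$, so it is induced by some $g_n\in K^V$.

In the extension, each pair $(a_\xi,f(a_\xi))$ belongs to some $f_n$. Since $\omega_1$ is preserved, a single $f_n$ contains infinitely many of these pairs. By (K2), $g=g_n$. Cardinals are preserved, so $g_n$ witnesses (2) in $V$.

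**Case 2: $\rho(M)$ is countable.** Then $\sigma(N)$ is countable in the extension, and hence in $V$. In $V$, enumerate these two sets without repetition as $(y_i)_{i<\omega}$ and $(y'_j)_{j<\omega}$. The relation
$$E=\{(i,j):|\rho^{-1}(y_i)|=|\sigma^{-1}(y'_j)|\}$$
is the same in both universes. The right side of (2) says that there are $F\in Z[[t]]$ and a permutation $\tau\subseteq E$ of $\omega$ such that $g_F(y_i)=y'_{\tau(i)}$ for all $i$. This is a $\Sigma^1_1$ statement about reals of $V$. It holds in the extension, so by $\Sigma^1_1$-absoluteness it holds in $V$.

In both cases $M\cong N$ in $V$. ∎

Theorems A and B together show that, if ZFC is consistent, it does not decide whether $T^*$ has non-isomorphic, potentially isomorphic models.
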